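\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\Tf}{\mathfrak T}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Fb}{\mathbf F}
\newcommand{\xb}{\mathbf x}
\newcommand{\yb}{\mathbf y}
\DeclareMathOperator{\syz}{syz}

\begin{document}

\title[Spanning trees, syzygies, and system reliability]{Spanning trees, syzygies, and system reliability:\\ a short proof}
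\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 05E40, 05C40}
\keywords{System reliability, spanning tree ideal, minimal free resolution, acyclic orientation, reduced divisor}

\begin{abstract}
We give a short proof of Mohammadi's theorem that the minimal syzygies of the spanning tree ideal of a rooted graph are indexed by the acyclic spanning subgraphs whose only source is the root. The resolution is written down at the start, and its exactness is checked by moving a syzygy onto one spanning tree, an edge at a time. The argument quotes no outside result, and it treats the oriented and unoriented ideals together. We also prove the accompanying theorems on two-terminal cut ideals and on reduced divisors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note is about the syzygies of the monomial ideals that govern the reliability of a network. Let $G=(V,E)$ be a connected graph on $n\ge2$ vertices, without loops but possibly with parallel edges, and suppose that its edges fail independently. Inclusion-exclusion gives a formula for the probability that the network works, but most of its terms cancel. In the algebraic approach of Giglio and Wynn \cite{GW}, a shorter formula is read from a free resolution of a squarefree monomial ideal $I$. The \emph{reliability polynomial} of $I$ is
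\[
\Rc_I(\xb)=\sum_{k\ge0}(-1)^k\sum_{\mathbf a}\beta_{k,\mathbf a}(I)\,\xb^{\mathbf a},
\]
where the $\beta_{k,\mathbf a}(I)$ are the multigraded Betti numbers. Mohammadi \cite{Moh} described the minimal resolutions for the two basic network systems. Our main purpose is to give an elementary proof of her theorem on spanning trees. That proof occupies \S\ref{sec:span} and depends only on \S\ref{sec:orient}.

Throughout, $\EE$ is the set of oriented edges, two for each edge of $G$. We fix a field $\KK$ and put $R=\KK[x_e:e\in E]$ and $S=\KK[y_e:e\in\EE]$. For $F\subseteq\EE$ we write $\yb^F=\prod_{e\in F}y_e$, and $\xb^F$ is the image of $\yb^F$ under the map $S\to R$ that forgets orientations.

\subsection{The source-to-multiple-terminal (SMT) system}
Here a vertex $s$ is given, and the network works if $s$ can reach every vertex. The corresponding \emph{spanning tree ideals} are
\[
\Tf_G^s=\langle\yb^T\rangle\subset S\qquad\text{and}\qquad\Tf_G=\langle\xb^T\rangle\subset R,
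\]
where $T$ runs over the spanning trees of $G$, oriented away from $s$. An \emph{oriented $k$-spanning tree} is an acyclic set of $n-1+k$ oriented edges that enters every vertex other than $s$. Divisors are recalled in \S\ref{sec:orient}. The following statement collects \cite[Thms.~4.3 and 4.9, Cors.~4.6 and 4.11]{Moh}.

\begin{Theorem}[Mohammadi]\label{thm:SMT}
For every $k\ge0$, the oriented $k$-spanning trees of $(G,s)$ are in bijection with
\begin{itemize}
\item[(i)] the elements of a multihomogeneous minimal generating set of the $k$-th syzygy module of $\Tf_G^s$, and likewise of $\Tf_G$;
\item[(ii)] the non-cancelling terms of degree $n-1+k$ in the reliability polynomial, counted with multiplicity in the case of $\Tf_G$.
\end{itemize}
The divisors of the oriented $k$-spanning trees are exactly the $s$-reduced divisors $D$ of degree $k-1$ with $D(s)=-1$.
\end{Theorem}

The proof in \cite{Moh} needs to know in advance that the resolution is linear. This is deduced from the Cohen--Macaulay property of oriented matroid ideals \cite{NPS}, through Alexander duality and the Eagon--Reiner theorem \cite{ER}. The cancellations in a linear syzygy are then analysed by induction on $k$, and a regular sequence carries the result from $\Tf_G^s$ to $\Tf_G$. We replace all of these steps by Lemma~\ref{lem:exact}, and linearity becomes a consequence.

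Parts of the theorem can be reached in other ways. The formula in (ii) goes back to Satyanarayana and Prabhakar \cite{SP} and Satyanarayana and Hagstrom \cite{SH}. Linearity also follows from \cite{ER} and the shellability of dual complexes of greedoids, due to Bj\"orner, Korte and Lov\'asz \cite{BKL}. Neither result produces the syzygies. The mapping cones of Herzog and Takayama \cite{HT} resolve matroidal ideals, and hence $\Tf_G$, with a differently indexed basis. Working outwards from the source is a familiar device in directed reliability. Grinberg, Katth\"an and Lewis \cite{GKL}, for instance, use it to find the homotopy types of two complexes defined by $s$--$t$ paths. We apply it directly to a syzygy.

\begin{Example}\label{ex:triangle}
Let $G$ be the triangle on $s,a,b$. The oriented $0$-spanning trees are $\{sa,ab\}$, $\{sa,sb\}$ and $\{ba,sb\}$. The oriented $1$-spanning trees are $\{sa,sb,ab\}$ and $\{sa,ba,sb\}$, and they give the syzygies
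\[
y_{ab}[sa,sb]-y_{sb}[sa,ab]\qquad\text{and}\qquad y_{sa}[ba,sb]-y_{ba}[sa,sb].
\]
If each edge works with probability $p$, the reliability is $3p^2-2p^3$.
\end{Example}

The introductory statement \cite[Thm.~1.3]{Moh} calls the correspondence with reduced divisors a bijection too. This cannot be taken literally: the triangle has three spanning trees, while $-(s)$ is its only reduced divisor of degree $-1$ with $D(s)=-1$. The precise statements in \cite[\S4.3]{Moh} assert the surjection given above. Proposition~\ref{prop:marked} refines it to a bijection.

\subsection{The source-to-terminal (ST) system}
Now a second vertex $t\ne s$ is given, and the network works if $s$ can reach $t$. For $L\subseteq V$, let $\delta(L)$ be the set of oriented edges from $L^c$ to $L$. The minimal cuts between $s$ and $t$ are the sets $\delta(L)$ with $L$ in
\[
\Lc=\{L\subset V:\ t\in L,\ s\notin L,\ G[L]\text{ and }G[L^c]\text{ are connected}\}.
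\]
They generate the \emph{cut ideals} $\Cc_{s,t}^{\Oc}=\langle\yb^{\delta(L)}:L\in\Lc\rangle$ and $\Cc_{s,t}=\langle\xb^{\delta(L)}:L\in\Lc\rangle$. The second result is \cite[Thms.~1.1 and 4.1]{Moh}.

\begin{Theorem}[Mohammadi]\label{thm:ST}
The subcomplex $\Dc_G^{s,t}$ of the graphic arrangement induced on the minimal cuts between $s$ and $t$ supports a minimal free resolution of $\Cc_{s,t}^{\Oc}$ and of $\Cc_{s,t}$. Its cells are in bijection with the acyclic partial orientations of $(G,s,t)$.
\end{Theorem}

Here the gain is smaller. Like \cite{Moh}, we use the star point of Dochtermann and Sanyal \cite{DS}. We shorten the verification by describing $\Dc_G^{s,t}$ through level sets.

\section{Partial orientations and divisors}\label{sec:orient}

An oriented edge $e$ has tail $e_-$ and head $e_+$. For $F\subseteq\EE$ and $v\in V$ we put
\[
F_v=\{e\in F:\ e_+=v\}.
\]
We call $F$ \emph{acyclic} if it contains no directed cycle. The two orientations of an edge form a directed cycle, so $\xb^F$ is squarefree when $F$ is acyclic. We omit the braces in $F\cup\{e\}$ and $F\setminus\{e\}$.

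\begin{Definition}\label{def:span}
Let $\Sf$ be the family of acyclic sets $F\subseteq\EE$ with $F_v\neq\emptyset$ for all $v\ne s$. Its members of size $n-1+k$ are the oriented $k$-spanning trees, and they form the set $\Sf_k$.
\end{Definition}

A backward walk in $F\in\Sf$ must stop, and it can stop only at $s$. Hence $F_s=\emptyset$ and $s$ reaches every vertex, so the definition agrees with \cite[Def.~4.2]{Moh}. In particular, $\Sf_0$ consists of the spanning trees oriented away from $s$. Three further facts are immediate.
\begin{itemize}
\item For $e\in F\in\Sf$, we have $F\setminus e\in\Sf$ if and only if $|F_{e_+}|\ge2$.
\item Every member of $\Sf$ contains a member of $\Sf_0$.
\item A set lying between two members of $\Sf$ belongs to $\Sf$.
\end{itemize}

A \emph{divisor} is a function $D\colon V\to\mathbb Z$, and its degree is the sum of its values. It is \emph{$s$-reduced} if $D(v)\ge0$ for $v\ne s$, and every nonempty $X\subseteq V\setminus s$ contains a vertex $v$ with $D(v)<|\delta(X)_v|$. The divisor of $F\subseteq\EE$ is $D_F(v)=|F_v|-1$.

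\section{The graphic arrangement}\label{sec:graphic}

This section is needed only for Theorem~\ref{thm:ST}. The dictionary between cells and orientations is due to Greene and Zaslavsky \cite{GZ}. We work in
\[
H=\Big\{f\in\RR^V:\ f(s)=0,\ \sum_{v}f(v)=1\Big\},
\]
which is the image of the affine space used in \cite{Moh} under $f\mapsto(f+1)/n$. Put
\[
P(f)=\{e\in\EE:\ f(e_+)>f(e_-)\}.
\]
The hyperplanes $f(e_+)=f(e_-)$ divide $H$ into relatively open \emph{cells}, namely the fibres of $P$. The closure of the cell of $f$ is $\{g\in H:P(g)\subseteq P(f)\}$.

The edges on which $f$ is constant partition $V$ into connected \emph{blocks}. Contracting the blocks gives a graph $G/f$, which $P(f)$ orients acyclically. The dimension of the cell is the number of blocks minus two. So the $0$-cells are the points $c_L=\mathbf 1_L/|L|$ with $s\notin L$ and with $G[L]$, $G[L^c]$ connected, and $P(c_L)=\delta(L)$. The complex $\Dc=\Dc_G^{s,t}$ consists of the bounded cells all of whose vertices $c_L$ have $L\in\Lc$.

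An \emph{acyclic partial orientation of $(G,s,t)$} is a partition of $V$ into at least two connected blocks, together with an acyclic orientation of the contracted graph whose only source is the block of $s$ and whose only sink is the block of $t$.

\begin{Lemma}\label{lem:cells}
For $f\in H$ the following are equivalent.
\begin{itemize}
\item[(a)] The cell of $f$ belongs to $\Dc$.
\item[(b)] $G/f$ is an acyclic partial orientation of $(G,s,t)$.
\item[(c)] $f\ge0$, and $\{v:f(v)>r\}\in\Lc$ whenever $0\le r<\max f$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a)$\Rightarrow$(b). All points $g$ of the cell satisfy $0\le g\le g(t)$, because its vertices do. If a source block avoids $s$, lower $f$ on it to a negative value close to $0$. The sum of the values stays positive, since $f$ is positive on an adjacent block. Rescaling then gives a point of the same cell that violates $g\ge0$. So the block of $s$ is the only source, and therefore it is not a sink. If a sink block avoids $t$, raise $f$ on it above $f(t)$ and rescale. This violates $g\le g(t)$.

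(b)$\Rightarrow$(a) and (c). Every vertex of $G$ lies on a walk from $s$ to $t$ along which $f$ weakly increases. These walks give (c). Each $g$ in the closed cell also weakly increases along them, so $0\le g\le g(t)$. Thus the cell is bounded, and its vertices $c_L$ have $t\in L$.

(c)$\Rightarrow$(b). A sink block with value $b$ is a component of the subgraph induced on $\{f\ge b\}$. By (c) this subgraph is connected and contains $t$, so the block contains $t$. The same argument with $\{f\le b\}$ shows that a source block contains $s$.
\end{proof}

\section{Minimal free resolutions of the system ideals}\label{sec:res}

\subsection{The spanning tree ideals}\label{sec:span}
Order $\EE$ so that edges with a common head are consecutive. Let $\Fb_k$ be the free $S$-module with basis $[F]$, $F\in\Sf_k$, where $[F]$ has the multidegree of $\yb^F$. Define $\partial\colon\Fb_0\to\Tf_G^s$ by $\partial[T]=\yb^T$, and for $k\ge1$ define $\partial\colon\Fb_k\to\Fb_{k-1}$ by
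\begin{equation}\label{eq:diff}
\partial[F]=\sum_{e\in F,\ F\setminus e\in\Sf}(-1)^{|\{f\in F:\,f<e\}|}\,y_e\,[F\setminus e].
\end{equation}
Then $\partial\partial[F]=0$ for $F\in\Sf_k$, $k\ge1$. Indeed, if $F\setminus\{e,f\}$ lies in $\Sf$, then so do $F\setminus e$ and $F\setminus f$, and the two orders of deletion have opposite signs. This settles $k\ge2$. For $k=1$ exactly two edges can be deleted. They share a head, so they are consecutive in $F$, and $\partial\partial[F]=\pm(\yb^F-\yb^F)$.

For $A\subseteq\EE$, let $C_k(A)$ be the $\KK$-vector space with basis $\{[F]:F\in\Sf_k,\ F\subseteq A\}$. Setting all variables equal to $1$ in $\partial$ gives a complex
\[
\cdots\longrightarrow C_1(A)\longrightarrow C_0(A)\longrightarrow\KK .
\]

\begin{Lemma}\label{lem:exact}
If $k\ge0$, $z\in C_k(A)$ and $\partial z=0$, then $z\in\partial C_{k+1}(A)$.
\end{Lemma}

\begin{proof}
We use induction on $|A|$. We may assume that no edge of $A$ enters $s$, and that $A$ contains some $T\in\Sf_0$, since otherwise $z=0$. If $A=T$, then $[T]$ is the only basis element, and $\partial[T]=1$ forces $z=0$.

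Otherwise choose a vertex $v$ with $|A_v|\ge2$ as close to $s$ in $T$ as possible, and let $e$ be the edge of $T$ entering $v$. A backward walk in $A$ that starts with $e$ has to follow $T$ and stop at $s$. Hence \emph{$e$ lies on no directed cycle of $A$}.

If $[F]$ occurs in $z$ and $e\notin F$, it follows that $F\cup e\in\Sf_{k+1}$, and
\[
\partial[F\cup e]=\pm[F]+(\text{terms containing }e).
\]
After subtracting multiples of these boundaries, we may assume that every set occurring in $z$ contains $e$. If one such set $F$ had a second edge entering $v$, then $[F\setminus e]$ would occur in $\partial[F]$ and in the boundary of no other term of $z$. This contradicts $\partial z=0$. So $z\in C_k(A')$ for the smaller set $A'=(A\setminus A_v)\cup e$, and $z$ is a boundary by induction.
\end{proof}

We write $\syz_k$ for the $k$-th syzygy module, with $\syz_0(I)=I$.

\begin{Theorem}\label{thm:main}
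The complex $(\Fb,\partial)$ is a minimal free resolution of $\Tf_G^s$. Forgetting the orientations in the variables turns it into a minimal free resolution of $\Tf_G$ over $R$. In both cases $\psi_k(F)=\partial[F]$ defines an injection $\Sf_k\hookrightarrow\syz_k$ whose image is a minimal generating set.
\end{Theorem}

\begin{proof}
Let $\mu$ be a monomial of $S$ or of $R$, and let $A$ be the set of oriented edges whose variable divides $\mu$. The monomial of $F\in\Sf$ is squarefree, so it divides $\mu$ exactly when $F\subseteq A$. The part of the complex in the multidegree of $\mu$ is therefore $C(A)$, and Lemma~\ref{lem:exact} gives exactness at every $\Fb_k$. The image of $\Fb_0$ is the ideal by definition. The resolution is minimal because the coefficients in \eqref{eq:diff} are signed variables. Finally, in a minimal resolution a homogeneous basis of the $k$-th module maps bijectively to a minimal generating set of $\syz_k$.
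\end{proof}

\begin{Corollary}\label{cor:betti}
Over every field, both ideals have linear resolutions with $\beta_k=|\Sf_k|$, and projective dimension $|E|-n+1$. The nonzero multigraded Betti numbers of $\Tf_G^s$ are $\beta_{k,F}=1$ for $F\in\Sf_k$. For $B\subseteq E$ of size $n-1+k$, the number $\beta_{k,B}(\Tf_G)$ counts the acyclic orientations of $(V,B)$ whose only source is $s$. Moreover,
\[
\Rc_{\Tf_G^s}(\yb)=\sum_{k\ge0}(-1)^k\sum_{F\in\Sf_k}\yb^F,\qquad
\Rc_{\Tf_G}(\xb)=\sum_{k\ge0}(-1)^k\sum_{F\in\Sf_k}\xb^F,
\]
and no terms cancel in either sum.
\end{Corollary}

\begin{proof}
The Betti numbers and the two sums are read from the bases. Nothing cancels, since the sign of a term is determined by its degree. A member of $\Sf$ has at most $|E|$ edges. To attain this bound, list the vertices by increasing distance from $s$ and orient every edge towards its later end.
\end{proof}

This proves parts (i) and (ii) of Theorem~\ref{thm:SMT}.

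\begin{Remark}
Apart from its signs, \eqref{eq:diff} is the formula for $\psi_k$ in \cite{Moh}. The sign there depends only on the position of $e$ among the edges with the same head. We count all earlier edges of $F$, so that deletions at different heads anticommute.
\end{Remark}

\begin{Remark}
Restricting to the subsets of a fixed set of oriented edges gives the same theorem for any rooted directed graph. The resolution is also cellular. Up to the signs of its basis elements, it is supported on the subcomplex of a product of simplices whose cells are $\prod_{v\ne s}\operatorname{conv}(F_v)$, $F\in\Sf$. Resolutions of this shape were found for other ideals by Nagel and Reiner \cite{NR}.
\end{Remark}

\subsection{The cut ideals}\label{sec:cut}
We use the criterion of Bayer and Sturmfels \cite{BS}; see also \cite[Prop.~4.5]{MS}. Label the vertices of a finite complex of polytopes by monomials, and each cell by the least common multiple of the labels of its vertices. Suppose that, for every monomial $\mu$, the cells whose labels divide $\mu$ form an empty or contractible subcomplex. Then the complex supports a free resolution of the ideal generated by the labels. The resolution is minimal if no cell has the same label as one of its proper faces.

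\begin{proof}[Proof of Theorem~\ref{thm:ST}]
Every acyclic partial orientation of $(G,s,t)$ has the form $G/f$: number its blocks $0,1,2,\dots$ in a topological order and rescale. The bijection with the cells of $\Dc$ now follows from Lemma~\ref{lem:cells}.

Label $c_L$ by $\yb^{\delta(L)}$ or by $\xb^{\delta(L)}$. A point $f$ of a cell is a convex combination of the vertices $c_L$ of that cell, and each of them has $\delta(L)\subseteq P(f)$. Hence $P(f)$ is the union of these cuts, and the cell has label $\yb^{P(f)}$ or $\xb^{P(f)}$. A proper face has a strictly smaller label. It remains to show, for each $A\subseteq\EE$, that the union $\Dc_A$ of the cells of $\Dc$ with $P(f)\subseteq A$ is empty or contractible.

Suppose that $\Dc_A$ is nonempty. Then $\Lc_A=\{L\in\Lc:\delta(L)\subseteq A\}$ is nonempty, and we claim that the union $M$ of its members belongs to it. Clearly $s\notin M$ and $\delta(M)\subseteq A$, and $G[M]$ is connected because all members contain $t$. Let $K$ be the component of $s$ in $G[M^c]$. Every other component is adjacent to $M$, so $G[K^c]$ is connected. Also $\delta(K^c)\subseteq\delta(M)$. Thus $K^c\in\Lc_A$, and $M\subseteq K^c$ forces $M=K^c$.

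Now let $f\in\Dc_A$. By Lemma~\ref{lem:cells}(c), the set $\{f>0\}$ belongs to $\Lc_A$, so it lies in $M$. For $0<\lambda<1$, the upper level sets of $g=(1-\lambda)f+\lambda c_M$ are therefore those of $f$ together with $M$. So $g$ satisfies (c), and $P(g)\subseteq P(f)\cup\delta(M)\subseteq A$. This shows that $\Dc_A$ is star-shaped about $c_M$.
\end{proof}

In particular, the $d$-th Betti number of either cut ideal is the number of $d$-cells of $\Dc$, and $\Rc_{\Cc_{s,t}}(\xb)=\sum_{\sigma\in\Dc}(-1)^{\dim\sigma}\xb^{P(\sigma)}$.

\subsection{Reduced divisors}\label{sec:div}
The last assertion of Theorem~\ref{thm:SMT} is the following proposition. Its proof is the usual argument with Dhar's burning algorithm \cite{Dhar}; compare \cite{BCT} and \cite[\S4]{Bac}.

\begin{Proposition}\label{prop:div}
The map $F\mapsto D_F$ sends $\Sf_k$ onto the set of $s$-reduced divisors of degree $k-1$ with $D(s)=-1$.
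\end{Proposition}

\begin{proof}
For $F\in\Sf_k$ we have $D_F(s)=-1$ and $\deg D_F=|F|-n=k-1$. Since $F$ is acyclic, each nonempty $X\subseteq V\setminus s$ has a vertex $v$ with $F_v\subseteq\delta(X)$. Then $D_F(v)<|\delta(X)_v|$, so $D_F$ is reduced.

Conversely, given $D$, start with $X=V\setminus s$. Choose $v\in X$ with $D(v)<|\delta(X)_v|$, let $F_v$ consist of any $D(v)+1$ edges of $\delta(X)_v$, and delete $v$ from $X$. Repeat until $X$ is empty. The tail of each chosen edge is $s$ or was deleted before its head, so $F=\bigcup_vF_v$ is acyclic. Thus $F\in\Sf_k$ and $D_F=D$.
\end{proof}

Both theorems are now proved. We close with a bijective form of Proposition~\ref{prop:div}. It uses the edge-by-edge burning of Cori and Le Borgne \cite{CLB}, and it is a variant of the interval decomposition of acyclic root-connected partial orientations due to Gessel and Sagan \cite{GS}.

\begin{Proposition}\label{prop:marked}
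The set $\Sf_k$ is in bijection with the pairs $(D,B)$ in which $D$ is an $s$-reduced divisor with $D(s)=-1$, and $B$ is a $k$-element subset of $\{(v,i):v\neq s,\ 1\le i\le D(v)\}$. Hence $\beta_k(\Tf_G)=\sum_D\binom{\deg D+1}{k}$.
\end{Proposition}

\begin{proof}
Start with $X=V\setminus s$. While $X\ne\emptyset$, scan the least unscanned edge of $\delta(X)$, and then decide whether to delete its head $v$ from $X$. If the process reaches $X=\emptyset$, the scanned edges form a set $F'\in\Sf$, as in the previous proof.

Given $F\in\Sf_k$, delete $v$ as soon as all of $F_v$ has been scanned. The process cannot stall, because some $v\in X$ has $F_v\subseteq\delta(X)$. Put $D=D_{F'}$, and let $B$ consist of the pairs $(v,i)$ with $i\le D(v)$ for which the $i$-th scanned edge into $v$ lies in $F$. The last scanned edge into $v$ always lies in $F$, so $|B|=k$.

Given $(D,B)$, delete $v$ as soon as $D(v)+1$ edges into $v$ have been scanned. The process cannot stall, because $D$ is reduced. Let $F_v$ consist of the last scanned edge into $v$, together with the $i$-th one for each $(v,i)\in B$. Then $F\in\Sf_k$.

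In either direction, the rule attached to the output makes the same decision at every step as the rule attached to the input. So the two maps are mutually inverse.
\end{proof}

\begin{Example}
Let $G$ be $K_4$ with one edge removed. It has $1$, $3$ and $4$ reduced divisors with $D(s)=-1$ in degrees $-1$, $0$ and $1$. Therefore
\[
\sum_k\beta_k(\Tf_G)\,u^k=1+3(1+u)+4(1+u)^2=8+11u+4u^2,
\]
in agreement with \cite[Example~4.8]{Moh}.
\end{Example}

\end{document}
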